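\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}[defin]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lemma}[defin]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\mc}{\mathcal}
\newcommand{\p}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\av}[1]{\langle\sigma,#1\rangle}
\newcommand{\wk}{\rightharpoonup}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\mathbf e}

\title{\textsc{\Large Global weak solutions and singular limits for the\\
Baer--Nunziato system with pressure relaxation}}
\author{Claude}
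\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\subsubsection*{Abstract}
{\footnotesize
We study the viscous one-velocity Baer--Nunziato system on the three-dimensional torus. We prove
that global finite energy weak solutions exist for every relaxation time $\tau>0$, any number of
phases, adiabatic exponents $\gamma_i\geq9/5$ and arbitrary data of finite energy. Vacuum and
regions occupied by a single phase are allowed.

In the same class we justify two singular limits, globally in time. As $\tau\to0$, solutions with
ill-prepared data converge to solutions of the model with one common pressure. Flows of immiscible
fluids which are mixed on a vanishing scale converge to solutions of the Baer--Nunziato system with
$\tau=2\mu+\lambda$. The proofs rest on the transport of the quotient of two densities advected by
the same velocity. We apply this property to a whole family of auxiliary densities, and deduce that
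the Young measure of the state variables cannot split.
}

\paragraph*{2020 Mathematics Subject Classification:}{\small 35Q35 (primary); 35B25, 35B27, 76N10,
76T17 (secondary).}

\paragraph*{Keywords:}{\small Baer--Nunziato system; pressure relaxation; finite energy weak
solutions; ill-prepared initial data; homogenisation; Young measures.}

\section{Introduction}\label{s:intro}

Compressible fluids which are immiscible on a small scale are usually described by averaged
equations, in which each phase has its own volume fraction, density and pressure. The balances of
mass and momentum do not determine the volume fractions. In the models going back to Baer and
Nunziato \cite{BN}, the missing law is a \emph{pressure relaxation}: a phase under higher pressure
expands at the expense of the others, on a time scale $\tau$.

The theory of large weak solutions in several space dimensions covers the two extreme values of
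$\tau$. For $\tau=0$ all the pressures coincide, as in the reduced model of Kapila \emph{et al.}
\cite{Kap}. Weak solutions were built by Bresch, Mucha and Zatorska \cite{BMZ} in the Stokes regime,
and with inertia by Novotn\'y and Pokorn\'y \cite{NP} and by Wen \cite{Wen}. For $\tau=\infty$ the
volume fractions are merely transported, a case treated in \cite{Nov,KKNN}. In both cases the
pressure depends on the total density and on quantities which are constant along trajectories.
Following Vasseur, Wen and Yu \cite{VWY}, one first shows that these quantities are compact, and
then runs the argument of Lions and Feireisl \cite{Lions,Fei}. This scheme breaks down for
$0<\tau<\infty$, because the volume fractions are then driven by the pressure. To our knowledge,
the existence of global weak solutions for large data has remained open in this case.

Recently, Fanelli, Kwon and Wr\'oblewska-Kami\'nska \cite{FKW} studied an incompressible limit for a
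system with two densities. They observed that the transport of the quotient of the densities singles
out a variable which cannot oscillate, and they used its dynamics to close the limit system.

\medbreak
We use this idea to solve the existence problem for $0<\tau<\infty$. The same argument justifies the
two limits which connect the Baer--Nunziato system with its neighbours.

\subsection{The system of equations}

Let $K\geq2$ be the number of phases. The unknowns are the volume fractions $\alpha_i\geq0$, with
$\sum_i\alpha_i=1$, the partial densities $R_i\geq0$ and the velocity $u$. They solve
\begin{equation}\label{eq:BN}
\left\{\begin{aligned}
&\p_t\alpha_i+u\cdot\nabla\alpha_i=\frac1\tau\,\alpha_i\,(p_i-p),\\
&\p_tR_i+\dv(R_iu)=0,\\
&\p_t(\rho u)+\dv(\rho u\otimes u)+\nabla p=\mc Lu,
\end{aligned}\right.
\end{equation}
where $\mc Lu:=\mu\Delta u+(\mu+\lambda)\nabla\dv u$ and
\[
\rho=\sum_iR_i,\qquad p_i=A_i\Big(\frac{R_i}{\alpha_i}\Big)^{\gamma_i},\qquad p=\sum_i\alpha_ip_i .
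\]
For two phases, the first source term is the familiar $\alpha_1\alpha_2(p_1-p_2)/\tau$. The
coefficients are constants, and throughout the paper
\begin{equation}\label{hyp}
A_i>0,\qquad\gamma_i\geq9/5,\qquad\mu>0,\qquad\nu:=2\mu+\lambda>0 .
\end{equation}

\paragraph{The domain.}
We work on $\Omega=\T^3=\R^3/\mathbb Z^3$ and write $Q_T=(0,T)\times\Omega$. The operator
$\Delta^{-1}$ acts on the mean-free part of a function.

\paragraph{Origin of the model.}
With $\tau=\nu$, system \eqref{eq:BN} is expected to describe a viscous flow whose density
oscillates finely between $K$ values. This point of view goes back to Serre \cite{Serre}. For weak
solutions, oscillations obey a kinetic equation \cite{Lions,Hil,PS}. Hillairet \cite{Hil} reduced it
to \eqref{eq:BN} under the assumption that the Young measure remains a finite sum of Dirac masses.

\paragraph{The two limits.}
The first limit is $\tau\to0$, with no assumption that the initial pressures agree. The second one
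starts from immiscible fluids and lets the scale on which they are mixed go to zero.

\subsection{Overview of the results and strategy of the proof}

Theorem \ref{th:exist} gives existence and weak stability. Theorems \ref{th:relax} and
\ref{th:mix} deal with the two limits. All three follow from one statement on the Young measure of
the state $y=(\alpha,R)$ along a sequence of solutions, Proposition \ref{p:dirac}.

The effective viscous flux yields a kinetic equation for this measure. Once weighted by the mass,
it is a continuity equation in $(x,y)$, so its solution is carried by curves $(X_t,y_t)$. Along such
a curve the mass fractions $R_i/\rho$ are constant. The other state variables solve an ordinary
differential equation whose forcing depends only on $X$. It remains to see that two different paths
$X$ do not meet. Every bounded function of the path defines a density, advected by the same velocity
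as $\rho$. Its quotient by $\rho$ is transported, and this forces the whole path to be a function of
$X_t$. Hence $y_t$ is a function of $X_t$ too. Oscillations towards vacuum are not seen by the mass,
and we exclude them separately by using $p\geq0$.

Artificial diffusion would spoil this argument. We therefore build solutions by truncating only the
inertia. The truncated system keeps the exact transport equations and has global classical
solutions.

\medbreak
Let us compare with the closest results known to us. For $0<\tau<\infty$ in several dimensions,
Burtea, Crin-Barat and Tan \cite{BCT} proved global existence and the limit $\tau\to0$ for a damped
version of \eqref{eq:BN}, with data close to a constant equilibrium. The derivation of
\eqref{eq:BN} from fine mixtures was carried out by Bresch and Huang \cite{BHu} and by Bresch and
Hillairet \cite{BH15} for a single pressure law, locally in time, in a class of solutions with
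bounded density. In one dimension, different viscosities and pressure laws are treated in
\cite{BH19,BBL}. The recent papers \cite{Leb,LLZ,LL} on singular limits for two fluids start from
the model with $\tau=0$. Our results are global in time and require no smallness, no bound on the
density and no regularity beyond finite energy. The threshold $9/5$ is the one of \cite{NP,Wen}. We
do not treat smaller exponents or viscosities depending on the phase, and we do not claim
uniqueness.

Several tools are borrowed. The flux identity is due to Lions \cite{Lions}, and Lemma \ref{l:quot}
is known in the two-fluid theory \cite{VWY,NP}. The passage from the continuity equation to
uniqueness of trajectories follows Ambrosio \cite{Amb}. Vector fields with the triangular structure
of ours were studied by Le Bris and Lions \cite{LBL}. Lagrangian coordinates were used for the
two-fluid Stokes system in \cite{BMZ}.

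\section{Problem formulation and main results}\label{s:result}

We first describe the states and the data. We then define weak solutions and state the theorems.

\subsection{States and initial data}

Let $\Sigma=\{\alpha\in[0,1]^K:\sum_i\alpha_i=1\}$ and $\mc O=\Sigma\times[0,\infty)^K$. A state
$y=(\alpha,R)\in\mc O$ is \emph{admissible} if $R_i=0$ whenever $\alpha_i=0$; we put $p_i=0$ for
such indices. We write $\varrho(y)=\sum_iR_i$ and, on admissible states,
\[
q_i=\alpha_ip_i,\qquad G_i=q_i-\alpha_ip,\qquad e=\sum_i\frac{q_i}{\gamma_i-1},\qquad
\mc D=\sum_i\alpha_i(p_i-p)^2 .
\]
On the other states we set $e=\mc D=+\infty$. The function $e$ is convex and lower semicontinuous,
it is comparable to $p$, and
\begin{equation}\label{eq:elem}
|G|^2\leq\mc D,\qquad\varrho^{9/5}\leq C(1+p).
\end{equation}

The function $\mc D$ is lower semicontinuous too. Indeed, let $y^m\to y$ with $\mc D(y^m)$ bounded.
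Looking at a phase with $\alpha_i>0$, we see that $p(y^m)$ is bounded; let $s$ be its limit along a
subsequence. Then $y$ is admissible, for otherwise some $\alpha_jp_j^2$ would blow up. The lower
limit of $\mc D(y^m)$ is thus at least $\sum_i\alpha_i(p_i-s)^2\geq\mc D(y)$.

\paragraph*{Equilibrium states.}
For $R\neq0$, define $P(R)>0$ and $\alpha^*(R)\in\Sigma$ by
\[
\alpha_i^*(R)=R_i\big(A_i/P(R)\big)^{1/\gamma_i},\qquad\sum_i\alpha^*_i(R)=1 .
\]
These functions are smooth for $R\neq0$. We put $P(0)=0$, $\alpha_i^*(0)=1/K$ and
$e_*(R)=e(\alpha^*(R),R)$. One has $\mc D(y)=0$ if and only if $R=0$ or $\alpha=\alpha^*(R)$. In
that case $p(y)=P(R)$ and $e(y)=e_*(R)$.

\paragraph*{Initial data.}
A \emph{datum} is a measurable map $(y_0,m_0):\Omega\to\mc O\times\R^3$ such that, with
$\rho_0=\varrho(y_0)$, the momentum $m_0$ vanishes on $\{\rho_0=0\}$ and
\[
\int_\Omega\rho_0>0,\qquad E_0:=\int_\Omega\Big(\frac{|m_0|^2}{2\rho_0}+e(y_0)\Big)<\infty .
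\]

\subsection{Finite energy weak solutions}

Smooth solutions satisfy $\p_te+\dv(eu)+p\dv u=-\mc D/\tau$. This leads to the following
definition, which includes the model with a common pressure as the case $\tau=0$.

\begin{defin}\label{d:weak}
Let $\tau\geq0$. A pair $(y,u)$ is a global \emph{finite energy weak solution} with datum
$(y_0,m_0)$ if the following holds for every $T>0$.
\begin{itemize}
\item[(i)] The map $y$ takes values in $\mc O$, $\rho=\varrho(y)\in L^2(Q_T)$ and
$u\in L^2(0,T;H^1)$.
\item[(ii)] The last two equations of \eqref{eq:BN} hold in the sense of distributions on
$[0,T)\times\Omega$, with initial values $R_0$ and $m_0$.
\item[(iii)] If $\tau>0$, then $\p_t\alpha+\dv(\alpha u)=\alpha\dv u+G(y)/\tau$ in the same sense,
with initial value $\alpha_0$. If $\tau=0$, then $\mc D(y)=0$ and $\mc D(y_0)=0$ almost everywhere.
\item[(iv)] For almost every $t$, with the last term on the left omitted if $\tau=0$,
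\begin{equation}\label{eq:energy}
\int_\Omega\Big(\frac12\rho|u|^2+e(y)\Big)(t)
+\iint_{Q_t}\Big(\mu|\curl u|^2+\nu|\dv u|^2+\frac1\tau\mc D(y)\Big)\leq E_0 .
\end{equation}
\end{itemize}
\end{defin}

From now on, ``solution'' has this meaning.

\subsection{Main results}

\begin{thm}\label{th:exist}
Assume \eqref{hyp} and let $\tau>0$.
\begin{itemize}
\item[(a)] Every datum gives rise to at least one solution.
\item[(b)] Let $(y_n,u_n)$ be solutions whose data satisfy $y_{0,n}\to y_0$ and $m_{0,n}\wk m_0$ in
$L^1$, where $(y_0,m_0)$ is a datum and $\limsup E_{0,n}\leq E_0$. Then there is a solution $(y,u)$
with datum $(y_0,m_0)$ such that, along a subsequence and for all $T>0$,
\begin{equation}\label{eq:conv}
R_n\to R\ \text{ and }\ \rho\,(\alpha_n-\alpha)\to0\ \text{ in }L^1(Q_T),\qquad
u_n\wk u\ \text{ in }L^2(0,T;H^1).
\end{equation}
\end{itemize}
\end{thm}

In the next statement, the initial pressures of the phases are unrelated.

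\begin{thm}\label{th:relax}
Assume \eqref{hyp}. Fix a datum $(\alpha_0,R_0,m_0)$, and let $(y_n,u_n)$ be solutions with this
datum and with relaxation times $0<\tau_n\to0$. Then \eqref{eq:conv} holds along a subsequence, and
$(y,u)$ is a solution for $\tau=0$ with datum $(\alpha^*(R_0),R_0,m_0)$.
\end{thm}

The limit thus satisfies \eqref{eq:energy} with the \emph{relaxed} initial energy. The excess is
dissipated in an initial layer.

\medbreak
We turn to fine mixtures. Let $\ee_1,\dots,\ee_K$ be the canonical basis of $\R^K$. Consider
measurable maps $\chi_n:\Omega\to\{\ee_1,\dots,\ee_K\}$ which converge weakly-$*$ to some
$\alpha_0$. Let $r_i\in L^{\gamma_i}$ be positive, and let $u_0$ satisfy $r_i|u_0|^2\in L^1$ for all
$i$. We take
\begin{equation}\label{eq:mixdata}
\alpha_{0,n}=\chi_n,\qquad R_{i,0,n}=\chi_{i,n}\,r_i,\qquad m_{0,n}=\rho_{0,n}u_0 .
\end{equation}

\begin{rem}
These data satisfy $\mc D=0$, so Theorems \ref{th:exist} and \ref{th:relax} provide solutions for
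$\tau=0$. In any such solution the phases stay separated. Indeed, $\int_\Omega(R_i-R_i^2/\rho)$ is
conserved by Lemma \ref{l:quot} below, so $R_i\in\{0,\rho\}$ almost everywhere. These are therefore
Navier--Stokes flows of $K$ immiscible fluids without surface tension, with pressure
$A_i\rho^{\gamma_i}$ in the $i$-th fluid.
\end{rem}

\begin{thm}\label{th:mix}
Assume \eqref{hyp}, and let $(y_n,u_n)$ be solutions for $\tau=0$ with data \eqref{eq:mixdata}.
Along a subsequence and for all $T>0$, one has $R_n\wk R$ in $L^2(Q_T)$ and $u_n\wk u$ in
$L^2(0,T;H^1)$. There is $\alpha$ such that $(\alpha,R,u)$ is a solution of \eqref{eq:BN} with
\[
\tau=2\mu+\lambda,
\]
and with datum $\alpha_0$, $R_{i,0}=\alpha_{i,0}r_i$, $m_0=\rho_0u_0$. On $\{\rho>0\}$, the Young
measure of $(R_n)$ is $\sum_{i:\,\alpha_i>0}\alpha_i\,\delta_{(R_i/\alpha_i)\ee_i}$.
\end{thm}

\section{Uniform bounds and weak convergence}\label{s:uniform}

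We work on a fixed interval $(0,T)$ and extract subsequences without relabelling. A diagonal
argument then gives the statements for all $T$. We abbreviate $L^a(0,T;L^b(\Omega))$ to $L^aL^b$.

\subsection{Tools from transport theory}

The first lemma is the renormalisation property of DiPerna and Lions \cite{DL}.

\begin{lemma}\label{l:DL}
Let $u\in L^2(0,T;H^1)$. Let $w\in L^2(Q_T;\R^k)$ take values in a closed convex set, and solve
$\p_tw+\dv(wu)=g\in L^1(Q_T)$ with initial value $w_0\in L^1$. Then $w\in C([0,T];L^1)$ and
$w(0)=w_0$. If $B$ is $C^1$ on that set, with bounded gradient, then
\[
\p_tB(w)+\dv\big(B(w)u\big)=\big(B-w\cdot\nabla B\big)(w)\,\dv u+\nabla B(w)\cdot g .
\]
\end{lemma}

Its consequence for quotients is the basic tool of this paper.

\begin{lemma}\label{l:quot}
Let $u\in L^2(0,T;H^1)$. Let $\rho,f\in L^2(Q_T)$ solve the continuity equation with velocity $u$
and integrable initial values, and suppose $|f|\leq C\rho$. Then $\int_{\{\rho>0\}}f^2/\rho$ does not
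depend on $t\in[0,T]$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{l:DL} to $w=(\rho,f)$ and $B=f^2/(\rho+h)$. We have
$|B-w\cdot\nabla B|=hf^2/(\rho+h)^2\leq C^2h$, and we let $h\to0$.
\end{proof}

We also need the following result on products \cite[Lemma 5.1]{Lions}.

\begin{lemma}\label{l:prod}
Let $g_n\wk g$ in $L^aL^b$ and $h_n\wk h$ in $L^{a'}L^{b'}$, where the exponents are conjugate and
the convergence is weak-$*$ for infinite exponents. Suppose that $\p_tg_n$ is bounded in
$L^1(0,T;W^{-m,1})$ for some $m$, and that
$\sup_n\|h_n(\cdot,\cdot+\xi)-h_n\|_{L^{a'}L^{b'}}\to0$ as $\xi\to0$. Then $g_nh_n\to gh$ in the
sense of distributions.
\end{lemma}

\subsection{Estimates coming from the energy inequality}\label{ss:frame}

We set up a framework which covers all our limits. Fix an even function
$\phi\in C_c^\infty(\R^3;[0,1])$, equal to $1$ near the origin, and let $\mc J_N$ be the Fourier
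multiplier with symbol $\phi(\xi/N)$. These operators are uniformly bounded on every $L^s$, and
$\|\Id-\mc J_N\|_{H^1\to L^s}\to0$ for $s<6$.

In Sections \ref{s:uniform} and \ref{s:dirac}, $J_n$ is either the identity or $\mc J_{N_n}$ with
$N_n\to\infty$. The pairs $(y_n,u_n)$ satisfy Definition \ref{d:weak} with relaxation time $\tau_n$,
up to two changes. With $v_n:=J_nu_n$, the momentum equation is
\begin{equation}\label{eq:Jmom}
\p_tJ_n(\rho_nv_n)+\dv J_n(\rho_nu_n\otimes v_n)+\nabla p(y_n)=\mc Lu_n,
\end{equation}
with initial value $J_nm_{0,n}$, and the kinetic energy in \eqref{eq:energy} is
$\frac12\rho_n|v_n|^2$. Here $\dv(u\otimes v)_j=\p_i(u_iv_j)$. We assume that $E_{0,n}$ is bounded,
that $\int\rho_{0,n}$ is bounded away from zero, and that $m_{0,n}\wk m_0$ in $L^1$. There are two
regimes:
\begin{itemize}
\item[(I)] $\tau_n=\tau>0$ for all $n$;
\item[(II)] $0\leq\tau_n\to0$.
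\end{itemize}

Let $\mc B$ be the set of $B\in C^1(\mc O)$ for which $B$, $\nabla B$ and $R\cdot\nabla_RB$ are
bounded. \emph{In regime (II), the functions of $\mc B$ are required to depend on $R$ alone, and the
terms containing $\nabla_\alpha B$ are absent.} By Lemma \ref{l:DL}, for $B\in\mc B$,
\begin{equation}\label{eq:ren}
\p_tB(y_n)+\dv\big(B(y_n)u_n\big)=(B-R\cdot\nabla_RB)(y_n)\dv u_n
+\frac1{\tau_n}(\nabla_\alpha B\cdot G)(y_n).
\end{equation}

The energy inequality gives
\begin{equation}\label{eq:diss}
\iint_{Q_T}\mc D(y_n)\leq C\tau_n ,
\end{equation}
so the right-hand side of \eqref{eq:ren} is bounded in $L^2(Q_T)$. It also bounds $p(y_n)$ in
$L^\infty L^1$, $\rho_n$ in $L^\infty L^{9/5}$, $\sqrt{\rho_n}\,v_n$ in $L^\infty L^2$ and
$\nabla u_n$ in $L^2L^2$. The fields $u_n$ and $v_n$ have the same mean $\bar v_n$, and
\[
|\bar v_n|\int_\Omega\rho_n\leq\int_\Omega\rho_n|v_n|+C\|\rho_n\|_{L^{6/5}}\|\nabla v_n\|_{L^2}.
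\]
Hence $u_n$ and $v_n$ are bounded in $L^2(0,T;H^1)$. By H\"older's inequality,
\begin{equation}\label{eq:mombd}
\begin{aligned}
&\rho_nv_n&&\text{is bounded in }L^\infty L^{9/7}\cap L^2L^{18/13},\\
&\rho_nu_n\otimes v_n&&\text{is bounded in }L^2L^{18/17}\cap L^1L^{9/8}.
\end{aligned}
\end{equation}

\subsection{Estimates coming from the effective flux}

Let $T_n^{ij}=\p_i\p_j\Delta^{-1}J_n$, and define
\begin{gather*}
F_n=p(y_n)-\int_\Omega p(y_n)-\nu\dv u_n,\qquad W_n=\Delta^{-1}\dv J_n(\rho_nv_n),\\
\mc C_n=\sum_{i,j}\Big(u_n^i\,T_n^{ij}(\rho_nv_n^j)-T_n^{ij}(u_n^i\rho_nv_n^j)\Big).
\end{gather*}
Applying $\Delta^{-1}\dv$ to \eqref{eq:Jmom}, we find
\begin{equation}\label{eq:W}
F_n=\mc C_n-\p_tW_n-u_n\cdot\nabla W_n .
\end{equation}
By \eqref{eq:mombd}, $\mc C_n$ is bounded in $L^2L^{18/17}\cap L^1L^{9/8}$, and $W_n$ is bounded in
$L^\infty(0,T;W^{1,9/7})$ and in $L^2(0,T;W^{1,18/13})$. In particular, $\p_tW_n$ is bounded in
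$L^1(Q_T)$.

Let $b\in L^\infty(Q_T)$ satisfy $\p_tb+\dv(bu_n)=f\in L^2(Q_T)$, and let
$\psi\in C_c^\infty(Q_T)$. Then
\begin{equation}\label{eq:flux}
\iint\psi\,bF_n=\iint\psi\,b\,\mc C_n+\iint W_n\big(\psi f+b\,\p_t\psi+b\,u_n\cdot\nabla\psi\big).
\end{equation}
To see this, multiply $\p_tW_n$ by $\psi$ times a mollification of $b$ in space, and integrate by
parts. The bounds above allow us to remove the mollification, and \eqref{eq:W} gives
\eqref{eq:flux}.

\begin{lemma}\label{l:press}
The sequence $\rho_n$ is bounded in $L^2(Q_T)$, and $p(y_n)$ is bounded in $L^r(Q_T)$ for some
$r>1$.
\end{lemma}

\begin{proof}
Take $b=\big((1+\rho_n)/(1+\rho_n/k)\big)^{1/5}$ with $k\geq1$. By \eqref{eq:ren} we have
$|f|\leq b\,|\dv u_n|$. So, uniformly in $k$ and $n$, $b$ is bounded in $L^\infty L^9$ and $f$ is
bounded in $L^2L^{18/11}$. By Sobolev embedding, $W_n$ is bounded in
$L^\infty L^{9/4}\cap L^2L^{18/7}$. Choose $\psi=\psi(t)\in[0,1]$ with $\int|\psi'|\leq2$. The
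right-hand side of \eqref{eq:flux} is then bounded. Letting $\psi\to1$ and $k\to\infty$, we obtain
\[
\iint_{Q_T}p(y_n)\,(1+\rho_n)^{1/5}\leq C .
\]
With \eqref{eq:elem}, this bounds $\rho_n$ in $L^2$.

This estimate does not see a high pressure in a phase of small volume. For that we use the
dissipation. Given an admissible state, choose $i$ with $\alpha_i\geq1/K$. Then
\[
p\leq p_i+(K\mc D)^{1/2},\qquad p_i^{1+1/(5\gamma_i)}\leq C\,p\,\varrho^{1/5},
\]
because $p_i\leq Kp$ and $R_i/\alpha_i\leq K\varrho$. By \eqref{eq:diss}, the claim holds with
$r=1+1/(5\max_i\gamma_i)$.
\end{proof}

\subsection{First convergence properties}

We may assume that $u_n\wk u$ in $L^2(0,T;H^1)$, and then $v_n\wk u$ as well. We may also assume
that $(y_n)$ and $(y_{0,n})$ generate Young measures $\sigma=\sigma_{t,x}$ and
$\sigma^0=\sigma_x^0$ on $\mc O$. By lower semicontinuity, both are concentrated on admissible
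states, and $\av{\varrho^2+\mc D}\in L^1(Q_T)$. In regime (II), \eqref{eq:diss} shows that $\sigma$
is concentrated on $\{\mc D=0\}$. We write
\[
\rho=\av\varrho,\qquad\bar p=\av p,\qquad\rho_0=\langle\sigma^0,\varrho\rangle .
\]

The functions $q_i$ are not continuous at the states with $\alpha_i=R_i=0$. Nevertheless, we claim
that
\begin{equation}\label{eq:qconv}
B(y_n)\,q_i(y_n)\wk\av{Bq_i}\quad\text{in }L^1(Q_T),\qquad
\text{for all bounded continuous }B .
\end{equation}
Indeed, $q_i^k=\min(q_i,k\alpha_i)$ extends to a bounded continuous function on $\mc O$. Put
$\omega=\alpha_i\one_{\{p_i>k\}}\in[0,1]$. Then $\omega\leq p/k$ and
\[
0\leq q_i-q_i^k\leq\omega\,p_i\leq\omega^{1/2}\mc D^{1/2}+\omega\,p .
\]
By \eqref{eq:diss} and Lemma \ref{l:press}, $(q_i-q_i^k)(y_n)\to0$ in $L^1$ as $k\to\infty$,
uniformly in $n$. This proves \eqref{eq:qconv}.

Lemma \ref{l:prod} gives $R_nu_n\wk\av R\,u$, $\rho_nv_n\wk\rho u$, and $B(y_n)u_n\wk\av B\,u$ for
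$B\in\mc B$. By \eqref{eq:Jmom}, it also applies to $g_n=J_n(\rho_nv_n)$ and $h_n=u_n$. For smooth
$\psi$, we have $(\Id-J_n)(\psi u_n)\to0$ in $L^2L^{18/5}$. Hence
$\rho_nu_n\otimes v_n\wk\rho u\otimes u$, and
\begin{equation}\label{eq:limit}
\p_t\av R+\dv\big(\av R\,u\big)=0,\qquad
\p_t(\rho u)+\dv(\rho u\otimes u)+\nabla\bar p=\mc Lu,
\end{equation}
with initial values $\langle\sigma^0,R\rangle$ and $m_0$.

\subsection{The kinetic equation}

We introduce the function
\begin{equation}\label{eq:theta}
\theta(t,x,y):=\dv u(t,x)+\frac1\nu\big(p(y)-\bar p(t,x)\big).
\end{equation}
It is the rate of expansion of the part of the fluid which is in the state $y$. In regime (II) we
have $p(y)=P(R)$ almost everywhere for $\sigma$, so that $\theta$ does not depend on $\alpha$.

\begin{prop}\label{p:kin}
For every $B\in\mc B$, one has
\begin{equation}\label{eq:kin}
\p_t\av B+\dv\big(\av B\,u\big)
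=\Big\langle\sigma,\ (B-R\cdot\nabla_RB)\,\theta+\frac1\tau\nabla_\alpha B\cdot G\Big\rangle,
\end{equation}
with initial value $\langle\sigma^0,B\rangle$. Moreover, for almost every $t$,
\begin{equation}\label{eq:limen}
\int_\Omega\Big(\frac12\rho|u|^2+\av e\Big)(t)
+\iint_{Q_t}\Big(\mu|\curl u|^2+\nu\av{\theta^2}\Big)+\Lambda(t)\leq\limsup_nE_{0,n}.
\end{equation}
Here $\Lambda(t)=\liminf_n\tau_n^{-1}\iint_{Q_t}\mc D(y_n)$, the terms with $\tau_n=0$ being zero.
\end{prop}

\begin{proof}
Let $F$, $W$ and $\mc C$ be defined like $F_n$, $W_n$ and $\mc C_n$, starting from $\rho$, $u$,
$\bar p$ and $J=\Id$. By the Aubin--Lions--Simon lemma \cite{Simon}, $W_n\to W$ in $L^2(Q_T)$. Lemma
\ref{l:prod} gives $u_n\cdot\nabla W_n\wk u\cdot\nabla W$. Hence $\mc C_n\wk\mc C$.

We claim that the space translations of $\mc C_n$ are equicontinuous in $L^1(Q_T)$. In the
definition of $\mc C_n$, split $u_n^i$ into $\mc J_Lu_n^i$ and $(\Id-\mc J_L)u_n^i$. The second part
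tends to zero in $L^2L^5$ as $L\to\infty$, so its contribution tends to zero in $L^2L^{45/44}$,
uniformly in $n$. The first part is a finite sum of Fourier modes, with coefficients bounded in
$L^2(0,T)$. If $t_n$ is the symbol of $T_n^{ij}$, then
\[
[e^{\mathrm ik\cdot x},T_n^{ij}]=e^{\mathrm ik\cdot x}\big(t_n(D)-t_n(D+k)\big).
\]
We have $|\p^\beta t_n(\xi)|\leq C_\beta|\xi|^{-|\beta|}$ uniformly in $n$. By Mikhlin's theorem,
this commutator maps $L^{9/7}$ to $W^{1,9/7}$, uniformly in $n$. The claim follows.

Let $B\in\mc B$ and $b_n=B(y_n)$. Let $f_n$ be the right-hand side of \eqref{eq:ren}, and let $f$ be
a weak limit of $f_n$ in $L^2$. Then $b=\av B$ solves $\p_tb+\dv(bu)=f$. By \eqref{eq:limit}, the
identity \eqref{eq:flux} also holds for $(b,f,u,F,W,\mc C)$. Lemma \ref{l:prod} gives
$b_n\mc C_n\wk b\,\mc C$ and $b_n\int_\Omega p(y_n)\wk b\int_\Omega\bar p$. The right-hand sides of
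\eqref{eq:flux} therefore converge, and we get
$b_n\big(p(y_n)-\nu\dv u_n\big)\wk b\,(\bar p-\nu\dv u)$. In view of \eqref{eq:qconv}, this means
that
\begin{equation}\label{eq:div}
B(y_n)\dv u_n\wk\av{B\theta}.
\end{equation}
Since $(y_n)$ is bounded in $L^2$, locally uniform approximation extends \eqref{eq:div} to all
bounded continuous $B$ (depending on $R$ alone in regime (II)). Using this and \eqref{eq:qconv} in
\eqref{eq:ren}, we obtain \eqref{eq:kin}.

Next, let $\Phi$ be a finite sum of products $\psi(t,x)B(y)$, with $\psi$ continuous and $B$ as
above. We pass to the limit in the inequality $2\Phi\dv u_n-\Phi^2\leq|\dv u_n|^2$, and then let
$\Phi$ approximate the truncations of $\theta$. This yields
\[
\iint_{Q_t}\av{\theta^2}\leq\liminf_n\iint_{Q_t}|\dv u_n|^2 .
\]
Finally, we integrate the energy inequality against a nonnegative function of time. Convexity of
$(\rho,m)\mapsto|m|^2/\rho$, lower semicontinuity of $e$ and Fatou's lemma give \eqref{eq:limen}.
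\end{proof}

\section{Propagation of Dirac masses}\label{s:dirac}

This section contains the main step. In regime (II), we denote by $\sigma$ and $\sigma^0$ the
marginals in the variable $R$, and we drop the variable $\alpha$ everywhere.

\begin{prop}\label{p:dirac}
Assume that $\sigma_x^0(\{\varrho=0\})=0$ for almost every $x\in\{\rho_0>0\}$. Then the following
statements hold almost everywhere on $\{\rho>0\}$.
\begin{itemize}
\item[(a)] One has $\sigma_{t,x}(\{\varrho=0\})=0$.
\item[(b)] If $\sigma^0$ is a Dirac mass almost everywhere, then $\sigma_{t,x}$ is a Dirac mass.
\item[(c)] In regime (II), suppose that $\sigma^0$ has almost everywhere the form
$\sum_ia_i\,\delta_{r_i\ee_i}$ with $r_i>0$. Then $\sigma_{t,x}$ has this form too.
\end{itemize}
\end{prop}

\subsection{No oscillation towards vacuum}

We prove (a). Let $a=\sigma(\{\varrho>0\})$. Take $B=\varrho/(\varrho+h)$ in \eqref{eq:kin}. As
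$h\to0$, both $B$ and $B-R\cdot\nabla_RB=B^2$ increase to $\one_{\{\varrho>0\}}$. Since $p=0$ on
$\{\varrho=0\}$, we obtain
\[
\p_ta+\dv(au)=a\dv u+g,\qquad g:=\frac1\nu(1-a)\,\bar p\geq0 .
\]
Apply Lemma \ref{l:DL} to the pair $(\rho,a)$ and to the function $\beta_k(\rho)(1-a)$, where
$\beta_k(\rho)=\rho/(1+\rho/k)$. This function vanishes at $t=0$ by assumption, and $g$ contributes
the term $-\beta_k(\rho)g\leq0$. Thus
\[
\int_\Omega\beta_k(\rho)(1-a)(t)\leq\iint_{Q_t}\big|\beta_k(\rho)-\rho\beta_k'(\rho)\big|\,|\dv u| .
\]
The integrand on the right is at most $\rho|\dv u|\in L^1$, and it tends to zero as $k\to\infty$.
Hence $\rho(1-a)=0$, which is (a).

\subsection{The state along a trajectory}\label{ss:curves}

On $\{\varrho>0\}$ we use the coordinates
\[
z=(\ell,c,\alpha)\in Z:=\R\times\Sigma\times\Sigma,\qquad\ell=\log\varrho,\qquad c=R/\varrho .
\]
Let $M_t$ be the measure $\varrho(y)\,\sigma_{t,x}(dy)\,dx$, seen on $\Omega\times Z$. Let $M_0$ be
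defined in the same way from $\sigma^0$. All these measures have mass $\mathfrak m=\int\rho_0>0$,
and the marginal of $M_t$ in $x$ is $\rho(t)\,dx$.

For $\Psi\in C_c^1(Z)$, the function $B=\varrho\,\Psi(z)$ belongs to $\mc B$, and
$B-R\cdot\nabla_RB=-\varrho\,\p_\ell\Psi$. So \eqref{eq:kin} says that $M_t$ solves the continuity
equation on $\Omega\times Z$, with initial value $M_0$ and vector field
\[
\mathbf b=\big(u,\,-\theta,\,0,\,G/\tau\big).
\]
The component along $c$ vanishes, which expresses the transport of the quotients $R_i/\rho$. The
functions $\varrho$, $u$, $\theta$ and $G$ are square integrable for $\sigma\,dx\,dt$. Hence
$\int_0^T\!\int|\mathbf b|\,dM_t\,dt<\infty$.

We now use the superposition principle \cite[Theorem 3.4]{AC}. It states that a solution of the
continuity equation in $\R^d$ by finite nonnegative measures, with a Borel field satisfying this
integrability condition, is the family of time marginals of a measure concentrated on absolutely
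continuous integral curves of the field. It applies here after embedding $\T^3$ in $\R^6$. We obtain
a random curve $(X_t,z_t)_{t\in[0,T]}$, whose law is $M_t/\mathfrak m$ for $t=0$ and for almost
every $t$. Almost surely, $c$ is constant in time, and
\begin{equation}\label{eq:ode}
\dot X=u(t,X),\qquad\dot\ell=\Big(\frac{\bar p}\nu-\dv u\Big)(t,X)-\frac{p(z)}\nu,\qquad
\dot\alpha=\frac{G(z)}\tau .
\end{equation}

\begin{lemma}\label{l:ode}
Almost surely, the curve $(z_t)$ is a Borel function of the path $X$ and of $z_0$.
\end{lemma}

\begin{proof}
We have $\mathfrak m\,\E\int_0^Tp(z_t)e^{-\ell_t}dt=\iint\bar p<\infty$, and $\ell$ is bounded on
each curve. So $\int_0^Tp(z_t)\,dt<\infty$ almost surely.

Consider regime (I). For fixed $c$, the functions $p$ and $G$ are smooth in $(\ell,\alpha)$ on the
set
\[
U_c=\{(\ell,\alpha)\in\R\times\Sigma:\ \alpha_i>0\text{ whenever }c_i>0\},
\]
because $q_i$ vanishes identically when $c_i=0$. The initial state is admissible, so it lies in
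$U_c$. Since $\dot\alpha_i\geq-\alpha_ip/\tau$, the curve stays in a compact subset of $U_c$. In
regime (II), $p=P(e^\ell c)$ is smooth in $\ell$, and there is nothing to check.

Take two such curves with the same $X$ and the same $z_0$. When we subtract their equations
\eqref{eq:ode}, the terms depending on $(t,X)$ cancel. By Gronwall's lemma, the curves coincide. The
map $(X,z)\mapsto(X,z_0)$ is thus injective on a Borel set of full measure. Its inverse is Borel, by
the Lusin--Souslin theorem.
\end{proof}

\subsection{The transported quotients}

\begin{lemma}\label{l:path}
For every $t\in[0,T]$, the path $X$ is almost surely a Borel function of $X_t$.
\end{lemma}

\begin{proof}
The law of $X_t$ is weakly continuous in $t$. It is therefore equal to $\rho(t)\,dx/\mathfrak m$ for
every $t$, where $\rho$ is the representative in $C([0,T];L^1)$. Given a bounded Borel function
$\Phi$ of the path, define
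\[
f(t,x)=\rho(t,x)\,\E[\Phi\,|\,X_t=x],\qquad\text{so that}\qquad
\int_\Omega f(t)\,\varphi=\mathfrak m\,\E[\Phi\,\varphi(X_t)] .
\]
Since $\dot X=u(t,X)$, the function $f$ is a weakly continuous solution of the continuity equation
with velocity $u$. Moreover $|f|\leq\|\Phi\|_\infty\,\rho$, and $\rho\in L^2(Q_T)$. By Lemma
\ref{l:quot}, the quantity
\[
\frac1{\mathfrak m}\int_{\{\rho>0\}}\frac{f^2}\rho(t)=\E\big[\,\E[\Phi\,|\,X_t]^2\,\big]
\]
does not depend on $t$. Choose $\Phi=\varphi(X_s)$. At time $s$ this quantity equals $\E[\Phi^2]$,
so it has the same value at time $t$. This forces $\Phi=\E[\Phi\,|\,X_t]$ almost surely. We conclude
by letting $s$ run over the rational times, and $\varphi$ over a countable dense subset of
$C(\Omega)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:dirac}, (b) and (c)]
In case (b), $z_0$ is a function of $X_0$. By Lemmas \ref{l:ode} and \ref{l:path}, $z_t$ is a
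function of $X_t$. So, for almost every $t$, the measure $M_t$ is carried by a graph over $\Omega$.
This means that the restriction of $\sigma_{t,x}$ to $\{\varrho>0\}$ is a single atom, almost
everywhere on $\{\rho>0\}$. By (a), this atom has mass one.

In case (c), the constant $c$ belongs to $\{\ee_1,\dots,\ee_K\}$, and $z_0$ is a function of
$(X_0,c)$. The same lemmas show that $z_t$ is a function of $(X_t,c)$. So the restriction of
$\sigma_{t,x}$ to $\{\varrho>0\}$ lies on the coordinate half-axes, with at most one atom on each.
We use (a) again to conclude.
\end{proof}

\section{Proof of existence: the case $\tau>0$}\label{s:exist}

\subsection{Passing to the limit}\label{ss:stab}

Consider a sequence as in Subsection \ref{ss:frame}, in regime (I), whose data converge as in
Theorem \ref{th:exist}(b). Then $\sigma^0=\delta_{y_0}$. Let $y=(\alpha,R)$ be the barycentre of
$\sigma$.

On $\{\rho>0\}$, Proposition \ref{p:dirac} gives $\sigma=\delta_y$. On $\{\rho=0\}$, the measure
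$\sigma$ is concentrated on $\{R=0\}$, where $p$, $G$, $e$ and $\mc D$ vanish. The convergences
\eqref{eq:conv} follow. Moreover, almost everywhere in $Q_T$,
\[
\bar p=p(y),\qquad\av G=G(y),\qquad\av e=e(y),\qquad\av{\mc D}=\mc D(y),
\]
and $\theta=\dv u$ almost everywhere for $\sigma$.

The equations for $R$ and $u$ are now \eqref{eq:limit}. The equation for $\alpha_i$ is
\eqref{eq:kin} with $B=\alpha_i$. Since $\mc D$ is lower semicontinuous, we have
$\Lambda(t)\geq\tau^{-1}\iint_{Q_t}\mc D(y)$, so \eqref{eq:limen} implies \eqref{eq:energy}. Thus
$(y,u)$ is a solution. With $J_n=\Id$, this proves Theorem \ref{th:exist}(b).

\subsection{Truncation of the inertia}

Fix $N$ and write $J=\mc J_N$. Let $V_N$ be the finite-dimensional space of real vector fields whose
frequencies satisfy $\phi(\xi/N)>0$. Let $\Pi$ be the projection on these frequencies. Note that $J$
is invertible on $V_N$.

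\begin{lemma}\label{l:approx}
Let $y_0$ be smooth, with all its components positive, and let $v_0\in V_N$. The first two equations
of \eqref{eq:BN}, coupled with \eqref{eq:Jmom}, have a global classical solution with $y(0)=y_0$ and
$v(0)=v_0$. It satisfies \eqref{eq:energy} with equality, with kinetic energy $\frac12\rho|v|^2$.
\end{lemma}

\begin{proof}
We apply $\Id-\Pi$ and $\Pi$ to \eqref{eq:Jmom}. Given the continuity equation, \eqref{eq:Jmom} and
the relation $v=Ju$ are equivalent to
\begin{equation}\label{eq:split}
u=J^{-1}v+\frac1\nu(\Id-\Pi)\nabla\Delta^{-1}p,\qquad
\Pi\big(\rho\,\p_tv+\rho\,u\cdot\nabla v\big)=J^{-1}\Pi(\mc Lu-\nabla p).
\end{equation}
The map $w\mapsto\Pi(\rho w)$ is positive definite on $V_N$. So the second relation is an ordinary
differential equation for $v$. The unknown $Y=(\log\alpha_i,\log R_i)_i$ solves
\[
(\p_t+u\cdot\nabla)\log\alpha_i=\frac{p_i-p}\tau,\qquad(\p_t+u\cdot\nabla)\log R_i=-\dv u .
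\]
On bounded subsets of $H^3\times V_N$, the map $(Y,v)\mapsto u$ is bounded into $H^4$, and it is
Lipschitz from $L^2\times V_N$ to $H^1$. The usual iteration for transport equations is therefore
bounded in $H^3$ and contracts in $L^2$ for short times. It gives a local solution with
$Y\in C_tH^3$, which continues as long as $\|Y\|_{H^3}+|v|$ is bounded. The constraint
$\sum_i\alpha_i=1$ is preserved, because $1-\sum_i\alpha_i$ solves a linear homogeneous equation.
Multiplying \eqref{eq:Jmom} by $u$ and using the symmetry of $J$, we get the energy equality.

We now bound the solution on a finite time interval, with constants depending on $N$. By
\eqref{eq:split}, the function $H:=p-\nu\dv u$ equals $\Pi p-\nu\dv\Pi u$. Hence
\[
\|H\|_{L^\infty}\leq C\big(\|p\|_{L^1}+\|\nabla u\|_{L^2}\big),
\]
and the right-hand side is square integrable in time. Along a trajectory,
\[
\frac d{dt}\log p_i=\gamma_i\Big(\frac{H-p}\nu-\frac{p_i-p}\tau\Big).
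\]
If $p_i$ is the largest of the pressures, then $p_i\geq p\geq0$, and the right-hand side is at most
$\gamma_i|H|/\nu$. So all the $p_i$ are bounded. It follows that $\dv u\in L^2L^\infty$, and that
$Y$ is bounded. In particular $\rho$ is bounded from below, and the energy bounds $v$.

By \eqref{eq:split}, Moser's inequalities and the logarithmic estimate of Beale, Kato and Majda
\cite{BKM}, we then have
\[
\|\nabla u\|_{H^3}\leq C\big(1+\|Y\|_{H^3}\big),\qquad
\|\nabla u\|_{L^\infty}\leq C\log\big(2+\|Y\|_{H^3}\big).
\]
For $|\beta|\leq3$, the commutator $[\p^\beta,u\cdot\nabla]Y$ is bounded in $L^2$ by a constant
times $\|\nabla u\|_{L^\infty}\|Y\|_{H^3}+\|\nabla u\|_{H^3}\|Y\|_{L^\infty}$. Thus
$\mc N=2+\|Y\|_{H^3}$ satisfies $\dot{\mc N}\leq C\mc N\log\mc N$, and the solution is global.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:exist}(a)]
Fix a constant state $y^\flat$ with positive components. Let $y_{0,n}$ be the sum of $y^\flat/n$ and
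of $(1-1/n)$ times a mollification of $y_0$ at scale $1/n$. Then $y_{0,n}\to y_0$ in $L^1$, and
$\limsup\int e(y_{0,n})\leq\int e(y_0)$ by convexity.

Trigonometric polynomials are dense in $L^2(\rho_0\,dx)$. By a diagonal argument, we find such
polynomials $v_{0,n}$ with
\[
\rho_{0,n}v_{0,n}\to m_0\ \text{ in }L^1,\qquad
\int_\Omega\rho_{0,n}|v_{0,n}|^2\to\int_\Omega\frac{|m_0|^2}{\rho_0}.
\]
Choose $N_n\to\infty$ with $v_{0,n}\in V_{N_n}$. The solutions given by Lemma \ref{l:approx} fit
the framework of Subsection \ref{ss:frame}. By Subsection \ref{ss:stab}, a subsequence converges to
a solution with datum $(y_0,m_0)$.
\end{proof}

\section{The singular limits}\label{s:limits}

Both limits belong to regime (II), with $J_n=\Id$.

\subsection{Vanishing relaxation time}

We prove Theorem \ref{th:relax}. By Proposition \ref{p:dirac}(b), the Young measure of $(R_n)$ is a
Dirac mass on $\{\rho>0\}$, and it is $\delta_0$ on $\{\rho=0\}$. So $R_n\to R$ in $L^1(Q_T)$. The
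Young measure of $(y_n)$ is concentrated on $\{\mc D=0\}$. Hence \eqref{eq:conv} holds with
$\alpha=\alpha^*(R)$, and we have $\bar p=P(R)$ and $\av e=e_*(R)$. The equations follow from
\eqref{eq:limit}. By \eqref{eq:limen}, it only remains to show that
\begin{equation}\label{eq:layer}
\Lambda(t)\geq\int_\Omega\big(e(y_0)-e_*(R_0)\big)\qquad\text{for all }t>0 .
\end{equation}

Let $g_i(s)=\frac{\gamma_i}{\gamma_i-1}A_i^{1/\gamma_i}s^{1-1/\gamma_i}$. For $k>0$, set
\[
e^k(y)=\sum_i\ \max_{0\leq s\leq k}\big(R_i\,g_i(s)-\alpha_is\big).
\]
If $\alpha_i>0$, the maximum is attained only at $s_i=\min(p_i,k)$. The functions $e^k$ are
Lipschitz, satisfy $0\leq e^k\leq C_k|R|$, and increase to $e$ as $k\to\infty$. Taking $s=P(R)$ in
each term, we also see that $e\geq e_*$. Where all the $\alpha_i$ are positive,
\[
\p_{\alpha_i}e^k=-s_i,\qquad e^k-R\cdot\nabla_Re^k=-\sum_i\alpha_is_i .
\]
Moreover, since $\sum_iG_i=0$,
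\[
\sum_is_iG_i=\sum_i\alpha_i\big(\min(p_i,k)-\min(p,k)\big)(p_i-p)\leq\mc D .
\]

For fixed $n$, we apply Lemma \ref{l:DL} to $y_n$ and to $e^k$, with each $\alpha_i$ replaced by
$\alpha_i+h$. We then let $h\to0$, recalling that $G_i=0$ where $\alpha_i=0$. For $t'\leq t$, this
gives
\[
\int_\Omega e^k(y_0)-\int_\Omega e^k\big(y_n(t')\big)
\leq k\iint_{Q_{t'}}|\dv u_n|+\frac1{\tau_n}\iint_{Q_t}\mc D(y_n).
\]
Average over $t'\in(0,\varepsilon)$ and let $n\to\infty$. We obtain
\[
\Lambda(t)\geq\int_\Omega e^k(y_0)-\frac1\varepsilon\iint_{Q_\varepsilon}e^k\big(\alpha^*(R),R\big)
-Ck\sqrt\varepsilon .
\]
The map $R\mapsto e^k(\alpha^*(R),R)$ is continuous, grows at most linearly and is bounded by $e_*$.
By Lemma \ref{l:DL}, $R\in C([0,T];L^1)$. Letting $\varepsilon\to0$ and then $k\to\infty$, we get
\eqref{eq:layer}. This proves Theorem \ref{th:relax}.

\subsection{Fine mixtures}

We prove Theorem \ref{th:mix}. The sequence $(R_{0,n})$ generates the Young measure
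$\sigma^0=\sum_i\alpha_{i,0}\,\delta_{r_i\ee_i}$. Moreover $m_{0,n}\wk\rho_0u_0$, and $E_{0,n}$
converges to the energy $E_0$ of the datum in the statement.

Let $R$ be the barycentre of $\sigma$, and let $a_i$ be the mass that $\sigma$ gives to the states
with positive $i$-th component. By Proposition \ref{p:dirac}(c),
\[
\sigma=\sum_{i:\,a_i>0}a_i\,\delta_{(R_i/a_i)\ee_i}\ \text{ on }\{\rho>0\},\qquad
\sigma=\delta_0\ \text{ on }\{\rho=0\}.
\]
Set $a_0=1-\sum_ia_i=\one_{\{\rho=0\}}$, $\alpha_i=a_i+a_0/K$ and $y=(\alpha,R)$. Since
$P(r\ee_i)=A_ir^{\gamma_i}$, we find
\begin{equation}\label{eq:ident}
\bar p=p(y),\qquad\av{e_*}=e(y),\qquad\av{\theta^2}=|\dv u|^2+\frac1{\nu^2}\mc D(y).
\end{equation}
So \eqref{eq:limit} gives the last two equations of \eqref{eq:BN}.

Take in \eqref{eq:kin} the function $B:R\mapsto R_i/(R_i+h)$, and let $h\to0$. By
\eqref{eq:theta},
\[
\p_ta_i+\dv(a_iu)=a_i\dv u+\frac1\nu\,G_i(y),\qquad a_i(0)=\alpha_{i,0}.
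\]
Summing over $i$, we get $\p_ta_0+\dv(a_0u)=a_0\dv u$ with $a_0(0)=0$. Hence $\alpha$ satisfies
Definition \ref{d:weak}(iii) with $\tau=\nu$.

Finally, by \eqref{eq:ident}, the term $\nu\av{\theta^2}$ in \eqref{eq:limen} equals
$\nu|\dv u|^2+\mc D(y)/\nu$. The viscous dissipation lost in the weak limit therefore supplies the
relaxation term of \eqref{eq:energy}, with $\tau=\nu$. The proof of Theorem \ref{th:mix} is
complete.

\end{document}
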